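\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CLS}{C_{\mathsf{LS}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{The sharp log-Sobolev constant along Wasserstein geodesics\\ under Caffarelli's hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two probability measures on $\R^d$ whose potentials have Hessians between $I$ and $\kappa I$. Recent work shows that the Wasserstein geodesic joining them satisfies the Poincar\'e and Talagrand inequalities with constant $1$. We determine its worst-case log-Sobolev constant. In every dimension $d\ge2$ and at every time $t\le 1/2$, it equals $\min\{\sqrt\kappa,(1-t+t\sqrt\kappa)^2\}$ up to a universal factor. For $t\ll\kappa^{-1/4}$ the formula is asymptotically exact. In that range, no transport map from a Gaussian measure of any dimension improves on the Lipschitz bound given by Caffarelli's contraction theorem. The order $\sqrt\kappa$ is attained even when one endpoint is Gaussian and the other is arbitrarily close to a Gaussian.
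\end{abstract}

\section{Introduction}

The starting point of this paper is a theorem of Caffarelli~\cite{Caf00}.

\begin{theorem}[Caffarelli]\label{thm:caf}
Suppose that $P=\exp(-V)$ and $Q=\exp(-W)$ are smooth probability densities on $\R^d$ such that $\nabla^2V\preceq\beta I$ and $\nabla^2W\succeq\alpha I\succ0$. Then the optimal transport map from $P$ to $Q$ has Lipschitz constant at most $\sqrt{\beta/\alpha}$.
\end{theorem}

Chewi and Pooladian~\cite{CP23} gave a short proof through covariance inequalities, together with a sharp version for entropic optimal transport. Much of the interest of Theorem~\ref{thm:caf} comes from the fact that Lipschitz maps carry functional inequalities with them. In particular, every $1$-strongly log-concave measure is a contraction of the standard Gaussian, and so inherits its log-Sobolev, Talagrand and Poincar\'e inequalities.

The theorem also says something about the measures through which the transport passes. Let $(\rho_t)_{t\in[0,1]}$ be the Wasserstein geodesic from $P$ to $Q$, and assume that both potentials have Hessians between $I$ and $\kappa I$. Then $\rho_t$ is a $(1-t+t\sqrt\kappa)$-Lipschitz image of the Gaussian. The endpoints, however, are $1$-Lipschitz images whatever the value of $\kappa$. Is the loss at intermediate times real?

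There are good reasons to suspect that it is not. No loss occurs in dimension one or between Gaussians (Appendix~\ref{app:gauss}). Convexity can be destroyed along a geodesic, as Santambrogio and Wang showed~\cite{SW16}, but two of its main consequences survive. Han and Zhu proved that $\rho_t$ has Poincar\'e constant at most $1$ (see~\cite[Section 2.4]{HZ26}); a question of this kind had been raised by Aishwarya and Rotem~\cite{AR23}. Gozlan, Malamut and Waldspurger~\cite{GMW26} strengthened this to Talagrand's inequality $T_2$ with constant $1$. Neither result depends on $\kappa$ or on $d$. The next inequality in the hierarchy~\cite{OV00} is the log-Sobolev inequality.

We show that for this inequality the loss is real, and we find its size (Theorem~\ref{thm:main}). There are two regimes, which meet at distance $\kappa^{-1/4}$ from the endpoints. Near the endpoints, the bound supplied by Caffarelli's theorem is asymptotically exact, including its leading constant. In between, the worst log-Sobolev constant has order $\sqrt\kappa$, the square root of Caffarelli's bound. Thus the ratio of the log-Sobolev constant to the $T_2$ constant along a geodesic can be of order $\sqrt\kappa$, and it is unbounded over strongly log-concave endpoints. Measures that separate the two inequalities were first found by Cattiaux and Guillin~\cite{CG06}. Geodesics along which $T_2$ itself is lost appear in~\cite{GMW26}, necessarily with endpoints that are not both strongly log-concave.

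The upper bound follows quickly from Theorem~\ref{thm:caf} and Kolesnikov's formula for the curvature of the Hessian metric~\cite{Kol14}. The main contribution is the matching lower bound. It uses the principle, established by Chewi and Stromme~\cite{CS24}, that at low temperature a log-Sobolev inequality becomes a Polyak--\L ojasiewicz inequality. We need only the elementary direction, which we prove in the form required. At low temperature the Monge--Amp\`ere equation reduces to the first-order equation $V=W\circ\nabla\varphi$. We construct an explicit solution in which $\varphi$ has a thin ridge along one characteristic curve. The ridge flattens the potential of $\rho_t$ while both endpoint potentials remain strongly convex.

Section~\ref{sec:ext} treats Gaussian endpoints, unequal condition numbers, and entropic optimal transport.

\section{Background}

\subsection{Assumptions}

For $\kappa\ge1$, let $\cP_\kappa(\R^d)$ be the set of probability measures $\exp(-V)$ on $\R^d$ with $V\in C^\infty$ and
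\[
I\preceq\nabla^2V\preceq\kappa I .
\]
Measures are identified with their densities. The letter $c$ denotes a positive universal constant.

\subsection{Optimal transport and geodesics}

Let $P\in\cP_{\kappa_P}(\R^d)$ and $Q\in\cP_{\kappa_Q}(\R^d)$. By Brenier's theorem, the optimal map for the quadratic cost is the unique gradient $\nabla\varphi$ of a convex function that pushes $P$ to $Q$. By Caffarelli's regularity theory, $\varphi$ is smooth (see~\cite[Chapters 2 and 4]{Vil03}). Applying Theorem~\ref{thm:caf} to the map and to its inverse gives
\begin{equation}\label{eq:two-sided}
\kappa_Q^{-1/2}\,I\preceq\nabla^2\varphi\preceq\kappa_P^{1/2}\,I .
\end{equation}
The \emph{Wasserstein geodesic} from $P$ to $Q$ is
\[
\rho_t:=(S_t)_\sharp P,\qquad S_t:=(1-t)\,\id+t\,\nabla\varphi,\qquad t\in[0,1].
\]
Exchanging $P$ and $Q$ replaces $t$ by $1-t$.

\subsection{Log-Sobolev inequalities}

The \emph{log-Sobolev constant} $\CLS(\rho)$ is the least $C\in[0,\infty]$ such that
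\begin{equation}\label{eq:lsi}
\Ent_\rho(f^2):=\int f^2\log\frac{f^2}{\int f^2\dd\rho}\dd\rho\le 2C\int\|\nabla f\|^2\dd\rho
\end{equation}
for all bounded smooth $f$ with bounded gradient. Standard Gaussians and members of $\cP_\kappa(\R^d)$ have $\CLS\le1$. Pushing such a measure forward by an $L$-Lipschitz map gives a measure with $\CLS\le L^2$.

We also use a weighted inequality, which is contained in~\cite{Kol14}.

\begin{lemma}\label{lem:hess}
With $P$, $Q$ and $\varphi$ as above, every bounded smooth $f$ satisfies
\[
\Ent_P(f^2)\le2\int\bigl\langle(\nabla^2\varphi)^{-1}\nabla f,\nabla f\bigr\rangle\dd P .
\]
\end{lemma}

\begin{proof}
Write $P=\exp(-V)$, $Q=\exp(-W)$ and $H=\nabla^2\varphi$. By~\eqref{eq:two-sided}, $H$ is a complete Riemannian metric on $\R^d$. Kolesnikov~\cite[Theorem 4.3]{Kol14} (see also~\cite[Theorem 2.4]{KM16}) proved that the Bakry--\'Emery tensor of $(\R^d,H,P)$ is at least
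\[
\tfrac12\bigl(\nabla^2V+H\,\nabla^2W(\nabla\varphi)\,H\bigr).
\]
This matrix dominates $\frac12(I+H^2)\succeq H$. The claim is now the Bakry--\'Emery criterion on a complete weighted manifold with curvature at least $1$~\cite[Theorem 2.1]{KM16}.
\end{proof}

\section{Main theorem}

For $\kappa\ge1$ and $t\in[0,1]$, put $\tau:=\min\{t,1-t\}$ and define
\[
\mathcal C_d(\kappa,t):=\sup_{P,Q\in\cP_\kappa(\R^d)}\CLS(\rho_t),\qquad
m(\kappa,t):=\min\bigl\{\sqrt\kappa,\ (1-\tau+\tau\sqrt\kappa)^2\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item For all $\kappa\ge1$ and $t\in[0,1]$,
\[
c\,m(\kappa,t)\le\mathcal C_d(\kappa,t)\le m(\kappa,t).
\]
\item If $\kappa\to\infty$ and $\tau\kappa^{1/4}\to0$, then, uniformly in $d$,
\[
\mathcal C_d(\kappa,t)=(1+o(1))\,(1+\tau\sqrt\kappa)^2 .
\]
\end{enumerate}
\end{theorem}

The lower bounds rest on two statements. The first turns a solution of $V=W\circ\nabla\varphi$ into a pair of measures whose optimal map is known exactly.

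\begin{proposition}\label{prop:low}
Let $\varphi,W:\R^d\to\R$ be smooth, and set $V:=W\circ\nabla\varphi$. Assume that:
\begin{itemize}
\item $\nabla^2\varphi$ is uniformly positive definite, and $\log\det\nabla^2\varphi$ has a bounded Hessian;
\item $W(0)=0$, $\nabla W(0)=0$, and $I\preceq\nabla^2W\preceq\kappa_QI$;
\item the eigenvalues of $\nabla^2V$ stay in a compact subset of $(1,\kappa_P)$.
\end{itemize}
For $R>0$, define
\[
Q_R(y):=\frac{e^{-R^2W(y/R)}}{Z_R},\qquad
P_R(x):=\frac{e^{-R^2V(x/R)}}{Z_R}\,\det\nabla^2\varphi(x/R),
\]
where $Z_R$ normalizes $Q_R$. Then $P_R\in\cP_{\kappa_P}(\R^d)$ and $Q_R\in\cP_{\kappa_Q}(\R^d)$ for all large $R$. Moreover, the geodesic $\rho^R_t$ from $P_R$ to $Q_R$ satisfies
\begin{equation}\label{eq:pl}
\liminf_{R\to\infty}\CLS(\rho_t^R)\ge\frac{2V(x)}{\|G_t(x)^{-1}\nabla V(x)\|^2},\qquad G_t:=(1-t)I+t\,\nabla^2\varphi,
\end{equation}
at every point $x$ with $\nabla V(x)\neq0$.
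\end{proposition}

\begin{proof}
The map $x\mapsto R\,\nabla\varphi(x/R)$ is a diffeomorphism of $\R^d$ and is the gradient of a convex function. By change of variables, $P_R$ is a probability density and this map is the optimal map from $P_R$ to $Q_R$. The Hessians of $-\log Q_R$ and $-\log P_R$ are the matrices
\[
\nabla^2W\qquad\text{and}\qquad\nabla^2V-R^{-2}\,\nabla^2\log\det\nabla^2\varphi,
\]
evaluated at the rescaled point. This proves the first claim.

The map $S_t=(1-t)\,\id+t\,\nabla\varphi$ is also a diffeomorphism, with Jacobian $G_t$. Define
\[
E:=V\circ S_t^{-1},\qquad J:=\frac{\det\nabla^2\varphi}{\det G_t}\circ S_t^{-1}.
\]
These are smooth functions that do not depend on $R$, with $J>0$, and
\[
\rho_t^R(z)=Z_R^{-1}\,e^{-R^2E(z/R)}\,J(z/R).
\]
The assumptions on $W$ give $(2\pi/\kappa_Q)^{d/2}\le Z_R\le(2\pi)^{d/2}$. Put $z_\star:=S_t(x)$. Uniformly for $\|v\|\le1$,
\[
-\log\rho_t^R(Rz_\star+v)=R^2E(z_\star)+O(R),\qquad
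-\nabla\log\rho_t^R(Rz_\star+v)=R\,\nabla E(z_\star)+O(1).
\]
Fix a smooth function $\psi$ supported in the unit ball with $\int\psi^2=1$, and let
\[
f:=\psi(\cdot-Rz_\star)\big/\sqrt{\rho_t^R}.
\]
Then $f$ is smooth and compactly supported, $\int f^2\dd\rho_t^R=1$, and
\begin{align*}
\Ent_{\rho_t^R}(f^2)&=R^2E(z_\star)+O(R),\\
\int\|\nabla f\|^2\dd\rho_t^R
&=\int\bigl\|\nabla\psi(v)-\tfrac12\,\psi(v)\,\nabla\log\rho_t^R(Rz_\star+v)\bigr\|^2\dd v
=\tfrac14R^2\,\|\nabla E(z_\star)\|^2+O(R).
\end{align*}
Insert these in~\eqref{eq:lsi}. Since $E(z_\star)=V(x)$ and $\nabla E(z_\star)=G_t(x)^{-1}\nabla V(x)$, we obtain~\eqref{eq:pl}.
\end{proof}

The second statement is the construction. To make the right-hand side of~\eqref{eq:pl} large, we want $\nabla^2\varphi$ to be large in a direction $n$ that is almost parallel to $\nabla V$. Differentiating $V=W\circ\nabla\varphi$ gives $\nabla V=\nabla^2\varphi\,q$, where $q:=\nabla W\circ\nabla\varphi$. Hence $\nabla^2\varphi$ can be increased without changing $\nabla V$ only in directions orthogonal to $q$. We first build a product solution for which $q$ and $\nabla V$ are almost orthogonal somewhere. We then add a ridge along an integral curve of $q$.

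\begin{lemma}\label{lem:ridge}
Let $N\ge4$, $1\le K\le\sqrt N$ and $1\le\Lambda\le N$. There are smooth functions $\varphi,W:\R^2\to\R$ and a point $x_\star$ such that, with $V:=W\circ\nabla\varphi$, the following hold.
\begin{enumerate}
\item[(a)] $\nabla^2\varphi\succeq I/(2N)$, and $\log\det\nabla^2\varphi$ has a bounded Hessian.
\item[(b)] $W(0)=0$, $\nabla W(0)=0$, and $I\preceq\nabla^2W\preceq N^2I$.
\item[(c)] The eigenvalues of $\nabla^2V$ stay in a compact subset of $\bigl(\frac K{K+2},\,(1+\frac{30}K)N\Lambda\bigr)$.
\item[(d)] $V(x_\star)>0$, and for every $t\in[0,1/2]$,
\[
0<\frac{\|G_t(x_\star)^{-1}\nabla V(x_\star)\|}{\sqrt{2V(x_\star)}}\le\frac1{1+t\Lambda}+\frac{20K}{\sqrt N}.
\]
\end{enumerate}
If $K=1$ and $\Lambda=\sqrt N$, there is also a \emph{quadratic variant}, in which $N\Lambda$ is replaced by $N^2$ in (c),
\[
W(y)=\tfrac12(N^2y_1^2+y_2^2),\qquad\text{and}\qquad
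\varphi(x)=\frac{x_1^2}{2N}+\frac{x_2^2}2\quad\text{for }x_1\le\frac3{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Put $\delta:=N^{-1/2}$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $0\le\chi'\le2$.

\medskip\noindent\textbf{A product solution.}
Choose a smooth even function $k:\R\to[1,N^2]$ with $k=N^2$ on $[0,\delta]$ and $k=1$ on $[2\delta,\infty)$. For the quadratic variant, take $k\equiv N^2$ instead. Write $k_\infty$ for the value of $k$ on $[2\delta,\infty)$. Let $g$ be the odd function given by
\[
g(s):=\Bigl(2\int_0^s r\,k(r)\dd r\Bigr)^{1/2},\qquad s\ge0 .
\]
It is smooth and increasing, and it equals $Ns$ on $[-\delta,\delta]$. It satisfies $g(s)g'(s)=s\,k(s)$, and
\begin{equation}\label{eq:g}
s\le g(s)\le Ns\quad(s\ge0),\qquad g(s)\ge1/\delta\quad(s\ge\delta).
\end{equation}
The function $\lambda(s):=s/g(s)$ is smooth and even, with values in $[1/N,1]$. For $|s|\ge2\delta$ we have $g(s)^2=k_\infty s^2+a$ with a constant $a\in[0,4N]$. Thus $(\log\lambda)''$ is bounded on $\R$.

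Let $F''=\lambda$ with $F(0)=F'(0)=0$, so that $F'$ is a diffeomorphism of $\R$. Define $w$ by $w(F'(s))=s^2/2$. Differentiating twice gives
\[
w'(F'(s))=g(s),\qquad w''(F'(s))=g'(s)/\lambda(s)=k(s).
\]
Set
\[
W(y):=w(y_1)+\tfrac12y_2^2,\qquad\varphi_0(x):=F(x_1)+\tfrac12x_2^2 .
\]
Then (b) holds, and
\[
W(\nabla\varphi_0(x))=\tfrac12\|x\|^2,\qquad q(x):=\nabla W(\nabla\varphi_0(x))=(g(x_1),x_2).
\]
On the half-plane $\{y_1>F'(2\delta)\}$, the Hessian of $W$ is the constant matrix $B:=\diag(k_\infty,1)$.

\medskip\noindent\textbf{A characteristic curve.}
For $s>2\delta$ and $x_1>2\delta$, define
\[
\omega(s):=\exp\int_{3\delta}^s\frac{\mathrm dr}{g(r)},\qquad
h(x):=x_2-\omega(x_1),\qquad n:=\nabla h=(-\omega'(x_1),1).
\]
Since $g\omega'=\omega$, we have the identity
\begin{equation}\label{eq:char}
\langle q,n\rangle=h .
\end{equation}
By~\eqref{eq:g}, $\omega(s)\to\infty$ as $s\to\infty$.

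If $k_\infty=1$, then $\omega(s)=(s+g(s))/(3\delta+g(3\delta))$, so $\omega'=\omega/g\le2/g(3\delta)\le2\delta$. In the quadratic variant, $\omega(s)=(s/(3\delta))^{1/N}$, so $\omega'\le\delta/3$ for $s\ge3\delta$. In both cases, for $x_1\ge3\delta$,
\begin{equation}\label{eq:n}
0<\omega'\le2\delta,\qquad1\le\|n\|^2\le1+4/N\le2 .
\end{equation}
Furthermore, $\langle Bn,n\rangle=\|n\|^2$ if $k_\infty=1$, while $\langle Bn,n\rangle\le1+N/9\le N$ in the quadratic variant.

\medskip\noindent\textbf{The ridge.}
Let $s_\star:=(3+K)\delta$, and note that $s_\star\le4K\delta\le4$. Define the amplitude
\[
b(s):=\Lambda\,\chi\Bigl(\frac{s-3\delta}{K\delta}\Bigr)\Bigl[1-\chi\Bigl(\frac{\log(\omega(s)/\omega(s_\star))}{8K\Lambda}\Bigr)\Bigr]
\]
for $s>2\delta$, and $b(s):=0$ otherwise. It is smooth and compactly supported in $[3\delta,\infty)$. It increases from $0$ to $\Lambda$ on $[3\delta,s_\star]$, with $b'\le2\Lambda/(K\delta)$, and then decreases to $0$. Because $g\,(\log\omega)'=1$,
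\begin{equation}\label{eq:b-low}
gb'\ge-\frac1{4K}.
\end{equation}
If $k_\infty=1$, then $g^2\le16+4N\le9N$ on $[3\delta,s_\star]$. In the quadratic variant, $K=1$ and $g\le4N\delta$ on that interval. Therefore
\begin{equation}\label{eq:b-up}
gb'\le6N\Lambda/K\quad\text{if }k_\infty=1,\qquad gb'\le8N\Lambda\quad\text{in the quadratic variant}.
\end{equation}

Let $\eta>0$ be small. Below, $O(\eta)$ denotes a quantity bounded by $\eta$ times a constant that may depend on all the objects defined so far, but not on $\eta$ or $x$. Appendix~\ref{app:cutoff} gives a smooth $\theta:\R\to[0,1]$, equal to $1$ near $0$ and supported in $[-\eta,\eta]$, such that $\zeta(h):=\frac12h^2\theta(h)$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta|\le\tfrac12h^2,\qquad\zeta'=h\,(\theta+O(\eta)),\qquad\zeta''=\theta+O(\eta),\qquad h\,\zeta'''=O(\eta).
\end{equation}
We now set
\[
u(x):=b(x_1)\,\zeta(h(x)),\qquad\varphi:=\varphi_0+u .
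\]
The function $u$ is smooth and compactly supported.

\medskip\noindent\textbf{The Hessians.}
We use the following rule repeatedly. Suppose that $A$ is a fixed smooth function with compact support in $[3\delta,\infty)$, and that $\Phi$ and $\Phi'$ are $O(\eta)$ and supported in $[-\eta,\eta]$. Then the chain rule gives
\begin{equation}\label{eq:rule}
\nabla^2\bigl[A(x_1)\,\Phi(h)\bigr]=A(x_1)\,\Phi''(h)\,nn^{\mathsf T}+O(\eta).
\end{equation}
In particular,
\[
\nabla^2\varphi=\diag(\lambda(x_1),1)+\theta b\,nn^{\mathsf T}+O(\eta).
\]
So $\nabla^2\varphi\succeq I/(2N)$ for small $\eta$. Outside a compact set, $\log\det\nabla^2\varphi=\log\lambda(x_1)$. This proves (a).

Next, $\nabla u=b\zeta'n+b'\zeta e_1=O(\eta)$, and $x_1\ge3\delta$ on the support of $u$. For small $\eta$ and $x$ in this support, both $\nabla\varphi_0(x)$ and $\nabla\varphi(x)$ lie in the half-plane where $\nabla^2W=B$. The second-order expansion of $W$ is therefore exact. Using~\eqref{eq:char},
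\begin{align}
V-\tfrac12\|x\|^2&=\langle q,\nabla u\rangle+\tfrac12\langle B\nabla u,\nabla u\rangle\notag\\
&=gb'\,\zeta+b\,h\zeta'+\tfrac12b^2\langle Bn,n\rangle\,(\zeta')^2
+bb'\langle Bn,e_1\rangle\,\zeta\zeta'+\tfrac12k_\infty(b')^2\,\zeta^2 .\label{eq:V}
\end{align}
Each of the five terms is covered by~\eqref{eq:rule}. By~\eqref{eq:zeta}, and since $|h|\le\eta$ on the support of $\zeta$,
\begin{align*}
(h\zeta')''&=2\zeta''+h\zeta'''=2\theta+O(\eta),&
((\zeta')^2)''&=2(\zeta'')^2+2\zeta'\zeta'''=2\theta^2+O(\eta),\\
(\zeta\zeta')''&=3\zeta'\zeta''+\zeta\zeta'''=O(\eta),&
(\zeta^2)''&=2(\zeta')^2+2\zeta\zeta''=O(\eta).
\end{align*}
It follows that
\begin{equation}\label{eq:hessV}
\nabla^2V=I+\bigl[\theta\,(gb'+2b)+\theta^2b^2\langle Bn,n\rangle\bigr]\,nn^{\mathsf T}+O(\eta).
\end{equation}
Omit the error term for the moment. By~\eqref{eq:n} and~\eqref{eq:b-low}, the smallest eigenvalue is at least
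\[
1-\frac1{2K}>\frac K{K+2}.
\]
If $k_\infty=1$, we use~\eqref{eq:b-up}, the bound $\|n\|^4\le1+12/N$, and $K,\Lambda\le N$. The largest eigenvalue is at most
\[
1+\frac{12N\Lambda}K+4\Lambda+\Bigl(1+\frac{12}N\Bigr)\Lambda^2\le\Bigl(1+\frac{29}K\Bigr)N\Lambda .
\]
In the quadratic variant, it is at most $1+2(8N^{3/2}+2\sqrt N+N^2)\le12N^2$. These bounds lie strictly inside the intervals in (c), so (c) holds once $\eta$ is small enough. We fix such an $\eta$.

\medskip\noindent\textbf{The point $x_\star$.}
Let $x_\star:=(s_\star,\omega(s_\star))$. By~\eqref{eq:g}, $0\le\log\omega(s_\star)\le K\delta^2\le1/2$. Hence $1\le\omega(s_\star)\le2$ and $\|x_\star\|\ge\omega(s_\star)$.

At $x_\star$ we have $h=0$, $\zeta=\zeta'=0$, $\zeta''=1$ and $b=\Lambda$. All terms in~\eqref{eq:V} vanish to second order in $h$. Consequently, the following identities are exact:
\[
V(x_\star)=\tfrac12\|x_\star\|^2,\qquad\nabla V(x_\star)=x_\star,\qquad
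G_t(x_\star)=D+t\Lambda\,nn^{\mathsf T},
\]
where $D:=\diag(1-t+t\lambda(s_\star),1)$. For $t\le1/2$ we have $\frac12I\preceq D\preceq I$. Write
\[
x_\star=\omega(s_\star)\,n+r,\qquad r=\bigl(s_\star+\omega(s_\star)\,\omega'(s_\star),\,0\bigr).
\]
Then $\|r\|\le4K\delta+4\delta\le8K\delta$, so $\|G_t(x_\star)^{-1}r\|\le16K\delta$. The Sherman--Morrison formula gives
\[
\|G_t(x_\star)^{-1}n\|=\frac{\|D^{-1}n\|}{1+t\Lambda\langle n,D^{-1}n\rangle}\le\frac{1+4\delta}{1+t\Lambda}.
\]
Combining the two estimates,
\[
\|G_t(x_\star)^{-1}x_\star\|\le\|x_\star\|\,\Bigl(\frac1{1+t\Lambda}+20K\delta\Bigr),
\]
which is (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry, we may assume that $t\le1/2$, so that $\tau=t$.

\medskip\noindent\textbf{Upper bound.}
By~\eqref{eq:two-sided}, $S_t$ is $(1-t+t\sqrt\kappa)$-Lipschitz. Hence $\CLS(\rho_t)\le(1-t+t\sqrt\kappa)^2$.

For the other bound, apply Lemma~\ref{lem:hess} to $f\circ S_t$. With $H=\nabla^2\varphi$ and $G_t=(1-t)I+tH$, it gives
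\[
\Ent_{\rho_t}(f^2)\le2\int\bigl\langle G_tH^{-1}G_t\,\nabla f(S_t),\nabla f(S_t)\bigr\rangle\dd P .
\]
If $\ell$ is an eigenvalue of $H$, the corresponding eigenvalue of $G_tH^{-1}G_t$ is
\begin{equation}\label{eq:eig}
\frac{(1-t+t\ell)^2}\ell\le\max\{\ell,\ell^{-1}\}.
\end{equation}
By~\eqref{eq:two-sided}, this is at most $\sqrt\kappa$. Therefore $\CLS(\rho_t)\le\sqrt\kappa$.

\medskip\noindent\textbf{Lower bound.}
It suffices to treat $d=2$. Indeed, multiplying both endpoints by a standard Gaussian multiplies $\rho_t$ by the same Gaussian, and this cannot decrease $\CLS$.

Take $\varphi$ and $W$ from Lemma~\ref{lem:ridge}, and apply Proposition~\ref{prop:low} to $\varphi$ and $(1+2/K)\,W$. This multiplies $V$ by $1+2/K$ as well. We obtain measures $P_R\in\cP_{\kappa_P}(\R^2)$ and $Q_R\in\cP_{\kappa_Q}(\R^2)$, where
\begin{equation}\label{eq:kappas}
\kappa_P=A_KN\Lambda,\qquad\kappa_Q=(1+2/K)\,N^2,\qquad A_K:=(1+2/K)(1+30/K),
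\end{equation}
such that
\begin{equation}\label{eq:master}
\liminf_{R\to\infty}\CLS(\rho_t^R)\ge\frac K{K+2}\,\Bigl(\frac1{1+t\Lambda}+\frac{20K}{\sqrt N}\Bigr)^{-2}.
\end{equation}
Now choose $\Lambda=N=\sqrt{\kappa/A_K}$, so that both measures lie in $\cP_\kappa(\R^2)$.

For part 1, take $K=1$, so that $A_K=93$. If $N\ge4$, then~\eqref{eq:master} yields
\[
\mathcal C_2(\kappa,t)\ge\frac{\min\{N,(1+tN)^2\}}{3\cdot21^2}\ge\frac{m(\kappa,t)}{3\cdot21^2\cdot93}.
\]
If $N<4$, then $m(\kappa,t)\le\sqrt\kappa<40$. In this case, taking both endpoints to be the standard Gaussian gives $\mathcal C_2(\kappa,t)\ge1$.

For part 2, fix $K\ge1$. As $\kappa\to\infty$ with $t\kappa^{1/4}\to0$, the hypotheses of Lemma~\ref{lem:ridge} eventually hold, and $(1+tN)/\sqrt N\to0$. Thus~\eqref{eq:master} gives
\[
\mathcal C_2(\kappa,t)\ge(1-o(1))\,\frac K{K+2}\,(1+tN)^2\ge(1-o(1))\,\frac K{(K+2)A_K}\,(1+t\sqrt\kappa)^2 .
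\]
The factor $K/((K+2)A_K)$ tends to $1$ as $K\to\infty$. Together with the upper bound, this proves part 2.
\end{proof}

We next return to transport maps. Let $L(\rho)$ be the infimum of the Lipschitz constants of all maps $\R^n\to\R^d$, for all $n$, that push the standard Gaussian to $\rho$. Let $\mathcal L_d(\kappa,t)$ be the supremum of $L(\rho_t)$ over $P,Q\in\cP_\kappa(\R^d)$.

\begin{corollary}\label{cor:lip}
For $d\ge2$,
\[
c\,\min\{\kappa^{1/4},\,1+\tau\sqrt\kappa\}\le\mathcal L_d(\kappa,t)\le1-\tau+\tau\sqrt\kappa .
\]
If $\kappa\to\infty$ and $\tau\kappa^{1/4}\to0$, then $\mathcal L_d(\kappa,t)=(1+o(1))(1+\tau\sqrt\kappa)$.
\end{corollary}

\begin{proof}
Assume that $t\le1/2$. For the upper bound, compose the optimal map from the Gaussian to $P$, which is a contraction, with $S_t$. The lower bounds follow from Theorem~\ref{thm:main} and the inequality $\CLS(\rho)\le L(\rho)^2$.
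\end{proof}

\begin{remark}
The test function in Proposition~\ref{prop:low} has entropy of order $R^2$. The lower bounds in Theorem~\ref{thm:main} therefore remain valid if a term $D_0\int f^2\dd\rho$, with any fixed $D_0\ge0$, is added to the right-hand side of~\eqref{eq:lsi}.
\end{remark}

\begin{remark}
The restriction $d\ge2$ is necessary, since $\mathcal C_1(\kappa,t)=1$ for all $\kappa$ and $t$; see Appendix~\ref{app:gauss}.
\end{remark}

\section{Extensions to other endpoints and to entropic transport}\label{sec:ext}

The midpoint of two Gaussians in $\cP_\kappa(\R^d)$ has log-Sobolev constant at most $1$. The next result shows that this fact is as unstable as Theorem~\ref{thm:main} allows.

\begin{theorem}\label{thm:gauss}
For every $d\ge2$ and $\kappa\ge1$, there are Gaussian measures $P,Q\in\cP_\kappa(\R^d)$ and measures $P_R\in\cP_\kappa(\R^d)$ with the following properties. As $R\to\infty$, $P_R\to P$ in total variation, and the midpoint $\rho^R_{1/2}$ of $P_R$ and $Q$ satisfies
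\[
\liminf_{R\to\infty}\CLS(\rho^R_{1/2})\ge c\sqrt\kappa .
\]
\end{theorem}

\begin{proof}
As before, we may take $d=2$ and assume that $N:=\sqrt{\kappa/93}\ge4$. Apply Proposition~\ref{prop:low} to $\varphi$ and $3W$ from the quadratic variant of Lemma~\ref{lem:ridge}. Then
\[
Q_R=\mathcal N\bigl(0,\tfrac13\diag(N^{-2},1)\bigr)=:Q
\]
for every $R$. On the half-plane $\{x_1<3R/\sqrt N\}$, the density $P_R$ coincides with that of $P:=\mathcal N(0,\frac13I)$. Hence $P_R\to P$ in total variation. Finally, property (d) with $K=1$, $\Lambda=\sqrt N$ and $t=1/2$ bounds the lower limit from below by $N/(3\cdot22^2)$.
\end{proof}

The construction also covers endpoints with different condition numbers.

\begin{theorem}\label{thm:unequal}
Let $d\ge2$ and $1\le\kappa_P\le\kappa_Q$. Then
\[
c\,\min\{\kappa_P^{2/3},\kappa_Q^{1/2}\}\le\sup_{P\in\cP_{\kappa_P}(\R^d),\ Q\in\cP_{\kappa_Q}(\R^d)}\CLS(\rho_{1/2})\le\min\{\kappa_P,\kappa_Q^{1/2}\}.
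\]
In particular, the supremum has order $\sqrt{\kappa_Q}$ whenever $\kappa_P\ge\kappa_Q^{3/4}$.
\end{theorem}

\begin{proof}
By~\eqref{eq:two-sided}, $S_{1/2}$ is $\sqrt{\kappa_P}$-Lipschitz and the right-hand side of~\eqref{eq:eig} is at most $\sqrt{\kappa_Q}$. This gives the upper bound. For the lower bound, use~\eqref{eq:kappas} and~\eqref{eq:master} with
\[
K=1,\qquad N=\min\{(\kappa_P/93)^{2/3},(\kappa_Q/3)^{1/2}\},\qquad\Lambda=\sqrt N .
\]
If $N\ge4$, the supremum is at least $N/(3\cdot22^2)$. If $N<4$, the claimed lower bound follows from standard Gaussian endpoints after decreasing $c$.
\end{proof}

Finally, we consider the couplings themselves. Let $\pi_0:=(\id,\nabla\varphi)_\sharp P$ be the optimal plan. For $\varepsilon>0$, let $\pi_\varepsilon$ be the coupling of $P$ and $Q$ that minimizes
\[
\int\tfrac12\|x-y\|^2\dd\pi(x,y)+\varepsilon\,D_{\rm KL}(\pi\,\|\,P\otimes Q).
\]
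These are the plans whose potentials are studied in~\cite{CP23}.

\begin{corollary}
For $d\ge2$,
\[
c\sqrt\kappa\le\sup_{P,Q\in\cP_\kappa(\R^d)}\CLS(\pi_0)\le\sqrt\kappa+\frac1{\sqrt\kappa}.
\]
Moreover, there are $P,Q\in\cP_\kappa(\R^d)$ with $\liminf_{\varepsilon\searrow0}\CLS(\pi_\varepsilon)\ge c\sqrt\kappa$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:hess} to $x\mapsto f(x,\nabla\varphi(x))$. For $v,v'\in\R^d$,
\[
\bigl\langle H^{-1}(v+Hv'),v+Hv'\bigr\rangle\le\|H+H^{-1}\|_{\rm op}\,(\|v\|^2+\|v'\|^2),
\]
and the upper bound follows from~\eqref{eq:two-sided}. The measure $\rho_{1/2}$ is the image of $\pi_0$ under the contraction $(x,y)\mapsto(x+y)/2$. So the lower bound follows from Theorem~\ref{thm:main}.

As $\varepsilon\searrow0$, the plans $\pi_\varepsilon$ converge weakly to the unique optimal plan $\pi_0$~\cite{BGN22}. For each fixed test function, inequality~\eqref{eq:lsi} passes to weak limits. Hence $\CLS(\pi_0)\le\liminf_{\varepsilon\searrow0}\CLS(\pi_\varepsilon)$.
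\end{proof}

\section{Discussion}

Together with~\cite{GMW26,HZ26}, Theorem~\ref{thm:main} determines how the three classical inequalities behave along Wasserstein geodesics under Caffarelli's hypotheses. The Poincar\'e and Talagrand constants stay at most $1$, while the worst log-Sobolev constant has order $m(\kappa,t)$. The loss occurs far in the tails, which is consistent with its being invisible to the two weaker inequalities.

Several questions are not settled here. For $\tau\gtrsim\kappa^{-1/4}$ we have found the order of $\mathcal C_d(\kappa,t)$, but not its leading constant. At the midpoint, Corollary~\ref{cor:lip} places the best Lipschitz constant of a map from the Gaussian between $c\,\kappa^{1/4}$ and $\kappa^{1/2}$, and we do not know the correct exponent. When only one endpoint has an upper Hessian bound, Theorem~\ref{thm:unequal} leaves a gap between the exponents $2/3$ and $1$. We also do not determine $\CLS(\pi_\varepsilon)$ for a fixed $\varepsilon>0$.

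\appendix

\section{Construction of the cutoff}\label{app:cutoff}

We use a standard logarithmic cutoff. With $\chi$ as in the proof of Lemma~\ref{lem:ridge} and $0<\eta<1$, let
\[
\theta(h):=\chi\bigl(\eta\log(\eta/|h|)\bigr)\quad(h\ne0),\qquad\theta(0):=1 .
\]
Then $\theta=1$ for $|h|\le\eta e^{-1/\eta}$ and $\theta=0$ for $|h|\ge\eta$. For $j\ge1$,
\[
|(h\,\partial_h)^j\theta|\le\eta^j\sup|\chi^{(j)}| .
\]
Each of $h\theta'$, $h^2\theta''$ and $h^3\theta'''$ is a fixed linear combination of the functions $(h\,\partial_h)^j\theta$ with $1\le j\le3$, and is therefore $O(\eta)$. The estimates~\eqref{eq:zeta} now follow from
\[
\zeta'=h\bigl(\theta+\tfrac12h\theta'\bigr),\qquad
\zeta''=\theta+2h\theta'+\tfrac12h^2\theta'',\qquad
h\zeta'''=3h\theta'+3h^2\theta''+\tfrac12h^3\theta''' .
\]

\section{Gaussian and one-dimensional cases}\label{app:gauss}

Suppose that $P,Q\in\cP_\kappa(\R^d)$ are Gaussian, and let $(X,Y)$ be their optimal coupling. The optimal map is affine, so $\rho_t$ is Gaussian. For any unit vector $e$, both $\langle e,X\rangle$ and $\langle e,Y\rangle$ have variance at most $1$. The same then holds for $\langle e,(1-t)X+tY\rangle$. Thus $\rho_t$ has covariance at most $I$, and $\CLS(\rho_t)\le1$.

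Suppose instead that $d=1$. Let $T_P$ and $T_Q$ be the increasing maps from the standard Gaussian to $P$ and $Q$. Both are contractions by Theorem~\ref{thm:caf}. The optimal coupling on the line is monotone, so $\rho_t$ is the image of the standard Gaussian under the contraction $(1-t)T_P+tT_Q$. Hence $\CLS(\rho_t)\le1$, with equality when both endpoints are the standard Gaussian.

\end{document}
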